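\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{A Short Proof of the Optimal Sobolev Embedding for $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Spector's inequality
\[
\|I_\alpha F\|_{L^{d/(d-\alpha),1}(\R^d;\R^d)}\le C\|F\|_{L^1(\R^d;\R^d)}
\]
for curl-free fields, $d\ge2$. Two translates of a characteristic function differ, in absolute value, by another characteristic function, whose Lorentz norm is known exactly. This reduces the main estimate to Minkowski's inequality, for all $\alpha\in(0,d)$ at once. No maximal function, heat kernel, interpolation inequality or geometric measure theory is needed.
\end{abstract}

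\maketitle

\section{Introduction}

Our aim is to give an elementary proof of the following result of Spector \cite[Theorem 1.1]{Spector}.

\begin{theorem}\label{main}
For $d\ge2$ and $0<\alpha<d$ there is a constant $C=C(\alpha,d)$ such that every $F\in L^1(\R^d;\R^d)$ with $\operatorname{curl}F=0$ in the sense of distributions satisfies
\[
\|I_\alpha F\|_{L^{d/(d-\alpha),1}(\R^d;\R^d)}\le C\|F\|_{L^1(\R^d;\R^d)}.
\]
\end{theorem}

In this statement $I_\alpha F=\gamma(\alpha)^{-1}|\cdot|^{\alpha-d}*F$ is the Riesz potential, with a normalizing constant whose value plays no role. The constraint means that $\partial_iF_j=\partial_jF_i$ for all $i,j$. The Lorentz norm is recalled in Section \ref{prelim}.

For $L^p$ data with $1<p<d/\alpha$, the optimal Lorentz estimate for $I_\alpha$ is due to O'Neil \cite{ONeil}. At $p=1$, approximations of a Dirac mass show that some cancellation is required. Schikorra, Spector and Van Schaftingen \cite{SSVS} showed that the curl-free condition suffices for an estimate in $L^{d/(d-\alpha)}$. Theorem \ref{main} lowers the second Lorentz exponent to $1$, as Alvino \cite{Alvino} had done for the classical Sobolev inequality.

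Several proofs are known. The original one reduces the problem to sets of finite perimeter by a density lemma of Bonami and Poornima \cite{BP} and the coarea formula. It then combines a pointwise bound by maximal functions, H\"older's inequality in Lorentz spaces and Alvino's inequality. The range $\alpha\ge1$ is obtained afterwards from O'Neil's theorem. Krantz, Peloso and Spector \cite{KPS} streamlined the pointwise bound using heat maximal functions; see also \cite{HS}. Later work on Hodge systems \cite{HRS,GHS} estimates the heat extension at each fixed time instead. For gradients, this gives the shortest earlier route that we know. It uses the heat representation of $I_\alpha$, interpolation between $L^1$ and $L^\infty$, the coarea formula in $BV$, the isoperimetric inequality and the density lemma. The theorem also follows from stronger results with longer proofs: Stolyarov's inequality for general constraints \cite{Stolyarov}, the atomic decompositions of \cite{SS,SSS}, and the weighted estimate of Hu, Yang and Yuan \cite{HYY}.

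We keep Spector's reduction to level sets, which goes back to Federer and Fleming \cite{FF} and Maz'ya \cite{Mazya}, and use none of the other results just listed. The derivative is placed on the kernel, of which we retain only two properties. Call a bounded measurable map $k:\R^d\to\R^d$ \emph{admissible} if
\[
k(-h)=-k(h)\quad\text{and}\quad |k(h)|\le|h|^{\alpha-d-1}\qquad(h\ne0).
\]
The main estimate is the following.

\begin{lemma}\label{sets}
Let $d\ge2$, $0<\alpha<d$, and let $k$ be admissible. Suppose that $|E|<\infty$ and that $|E\sd(E+h)|\le P|h|$ for all $h\in\R^d$. Then
\[
\|k*\chi_E\|_{L^{d/(d-\alpha),1}}\le CP,
\]
where $C$ depends only on $\alpha$ and $d$.
\end{lemma}

The idea is to split $k$ at the radius of a ball of volume $2|E|$. Since $k$ is odd, the inner part of $k*\chi_E$ is a superposition of the functions $\chi_{E+h}-\chi_E$. Each has Lorentz norm $|E\sd(E+h)|^{1-\alpha/d}$, up to normalization. The outer part is a superposition of translates of the tail of $k$. Minkowski's inequality bounds both. The hypothesis $d\ge2$ enters only once, to make the integral over small $h$ converge. Because the lemma involves only translations, the theory of sets of finite perimeter can be replaced by the triangle inequality and Fatou's lemma. One more translation replaces the density lemma.

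The closest earlier work in spirit concerns Besov embeddings. Kolyada estimated the differences of a $W^{1,1}$ function in Lorentz norms (see \cite[Theorem 1.2]{Kolyada} for the statement and its history). His result implies Theorem \ref{main} for gradients of such functions when $\alpha<1$. Pe\l czy\'nski and Wojciechowski \cite{PW} proved Besov embeddings by cutting a function along its levels. Two of our auxiliary steps are also borrowed. The averaging at the start of the proof of Lemma \ref{sets} is the isoperimetric argument of Coulhon and Saloff-Coste \cite{CSC}. Lemma \ref{levels} is an elementary form of one half of the Fleming--Rishel formula \cite{FR}, based on the identity behind Visintin's nonlocal coarea formula \cite{Visintin}. Both steps are proved in full below. What we contribute is the direct proof of Lemma \ref{sets} and the resulting short path to the theorem.

The method also recovers the stronger statement \cite[Theorem 4.1]{Spector}, which is not needed for Theorem \ref{main}.

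\begin{theorem}\label{extra}
Let $d\ge2$ and $0<\alpha<1$. For every $u\in BV(\R^d)$,
\[
\left\|\int_{\R^d}\frac{|u(\cdot-h)-u|}{|h|^{d+1-\alpha}}\,dh\right\|_{L^{d/(d-\alpha),1}}
\le C(\alpha,d)\,|Du|(\R^d)^{1-\alpha}\,\|u\|_{L^{d/(d-1),1}}^{\alpha}.
\]
\end{theorem}

Section \ref{prelim} fixes the norm and lists the properties that we use. Section \ref{lemmas} contains the lemma on level sets and the proof of Lemma \ref{sets}. Theorems \ref{main} and \ref{extra} are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

Throughout, $\theta=\alpha/d$ and $q=d/(d-\alpha)$, so that $1/q=1-\theta$. We write $B_r$ for the ball of radius $r$ about the origin, and $C$ for constants depending only on $\alpha$ and $d$. For a scalar or vector function $f$, set
\[
\|f\|:=\int_0^\infty|\{|f|>t\}|^{1-\theta}\,dt.
\]
By Tonelli's theorem, the Lorentz norm used in \cite{Spector} is a constant multiple of this quantity:
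\[
\|f\|_{L^{q,1}}=\int_0^\infty t^{1/q}f^{**}(t)\,\frac{dt}{t}=qq'\|f\|,
\qquad\text{where}\quad f^{**}(t)=\sup_{|A|=t}\frac1t\int_A|f|.
\]
Clearly $\|\cdot\|$ is translation invariant, and $\|\chi_A\|=|A|^{1-\theta}$. The formula for $f^{**}$ gives Minkowski's inequality
\[
\left\|\int f_y\,dy\right\|\le\int\|f_y\|\,dy,
\]
and the definition of $\|\cdot\|$ gives the Fatou property: $\|f\|\le\liminf\|f_n\|$ whenever $f_n\to f$ almost everywhere.

We also use three basic facts. Translation is continuous in $L^1$, test functions are dense in $W^{1,1}(\R^d)$, and
\begin{equation}\label{translation}
\|u(\cdot-h)-u\|_{L^1}\le M|h|\qquad(h\in\R^d)
\end{equation}
holds with $M=\|\nabla u\|_{L^1}$ for $u\in W^{1,1}(\R^d)$. For $u\in BV(\R^d)$ it holds with $M=|Du|(\R^d)$.

\section{Two Lemmas}\label{lemmas}

Given $u\in L^1(\R^d)$, put $E_\lambda=\{u>\lambda\}$ for $\lambda>0$ and $E_\lambda=\{u\le\lambda\}$ for $\lambda<0$. These sets have finite measure, and
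\begin{equation}\label{cake}
u=\int_\R\operatorname{sgn}(\lambda)\,\chi_{E_\lambda}\,d\lambda,
\qquad
|u(\cdot-h)-u|=\int_\R\chi_{E_\lambda\sd(E_\lambda+h)}\,d\lambda.
\end{equation}

\begin{lemma}\label{levels}
If $u\in L^1(\R^d)$ satisfies \eqref{translation}, then there is a measurable function $P:\R\to[0,\infty]$ such that
\[
|E_\lambda\sd(E_\lambda+h)|\le P(\lambda)|h|\quad(\lambda\ne0,\ h\ne0),
\qquad \int_\R P(\lambda)\,d\lambda\le dM.
\]
\end{lemma}

\begin{proof}
The function $m_\lambda(h)=|E_\lambda\sd(E_\lambda+h)|=\|\chi_{E_\lambda}(\cdot-h)-\chi_{E_\lambda}\|_{L^1}$ is even, subadditive and continuous in $h$. Define
\[
P(\lambda)=\liminf_{n\to\infty}\,n\sum_{j=1}^dm_\lambda(e_j/n).
\]
By \eqref{cake} and \eqref{translation} we have $\int m_\lambda(e_j/n)\,d\lambda\le M/n$, so Fatou's lemma gives $\int P\le dM$. Given $h$, round each coordinate of $nh$ toward zero to obtain $z_n\in\mathbb Z^d$. Subadditivity yields
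\[
m_\lambda(z_n/n)\le|h|\,n\sum_{j=1}^dm_\lambda(e_j/n).
\]
Since $z_n/n\to h$, it follows that $m_\lambda(h)\le P(\lambda)|h|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sets}]
We may assume $|E|>0$. Choose $r$ with $|B_r|=2|E|$. Since $\int_{\R^d}|E\cap(E+h)|\,dh=|E|^2$, some $h\in B_r$ satisfies $|E\cap(E+h)|\le|E|/2$. For this $h$ we have $|E|\le|E\sd(E+h)|\le Pr$. Hence
\begin{equation}\label{iso}
r^{d-1}=C|E|/r\le CP.
\end{equation}

Let $k_r=k\chi_{\R^d\setminus B_r}$. Then $|k_r|\le r^{\alpha-d-1}$, and $\{|k_r|>t\}$ lies in the ball of radius $t^{-1/(d+1-\alpha)}$. Therefore
\[
\|k_r\|\le C\int_0^{r^{\alpha-d-1}}t^{-\frac{d-\alpha}{d+1-\alpha}}\,dt=\frac Cr.
\]
As $k$ is bounded and odd, its integral over $B_r$ vanishes, and so
\[
k*\chi_E=\int_{B_r}k(h)\,(\chi_{E+h}-\chi_E)\,dh+\int_Ek_r(\cdot-y)\,dy.
\]
Now $\|\chi_{E+h}-\chi_E\|=|E\sd(E+h)|^{1-\theta}\le(P|h|)^{1-\theta}$, and $\alpha-\theta=\theta(d-1)$ is positive because $d\ge2$. Minkowski's inequality and \eqref{iso} give
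\begin{align*}
\|k*\chi_E\|&\le P^{1-\theta}\int_{B_r}|h|^{\alpha-\theta-d}\,dh+|E|\,\|k_r\|\\
&\le CP^{1-\theta}r^{\theta(d-1)}+C|E|/r\le CP.\qedhere
\end{align*}
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
For $\varepsilon>0$ let $K_\varepsilon(x)=(|x|^2+\varepsilon^2)^{(\alpha-d)/2}$. This function is smooth and vanishes at infinity. Its gradient is odd and satisfies
\[
|\nabla K_\varepsilon(x)|\le(d-\alpha)(|x|^2+\varepsilon^2)^{(\alpha-d-1)/2},
\]
so $\nabla K_\varepsilon/(d-\alpha)$ is admissible. If $u\in W^{1,1}(\R^d)$, then $K_\varepsilon*\nabla u=\nabla K_\varepsilon*u$, since $K_\varepsilon$ and $\nabla K_\varepsilon$ are bounded and test functions are dense. By \eqref{cake}, Fubini's theorem, Minkowski's inequality and the two lemmas,
\begin{equation}\label{gradient}
\|K_\varepsilon*\nabla u\|\le\int_\R\|\nabla K_\varepsilon*\chi_{E_\lambda}\|\,d\lambda
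\le C\int_\R P(\lambda)\,d\lambda\le C\|\nabla u\|_{L^1}.
\end{equation}

Now let $F\in L^1(\R^d;\R^d)$ be curl free, and define
\[
u_n(x)=\int_0^nF_1(x+se_1)\,ds.
\]
Then $u_n\in L^1(\R^d)$. Since $\partial_jF_1=\partial_1F_j$, we have $\nabla u_n=F(\cdot+ne_1)-F$ in the sense of distributions. Thus $u_n\in W^{1,1}(\R^d)$, and \eqref{gradient} gives
\[
\|(K_\varepsilon*F)(\cdot+ne_1)-K_\varepsilon*F\|\le 2C\|F\|_{L^1}.
\]
By dominated convergence, $(K_\varepsilon*F)(x+ne_1)\to0$ for every $x$ as $n\to\infty$. The Fatou property yields $\|K_\varepsilon*F\|\le2C\|F\|_{L^1}$.

Finally, $|\cdot|^{\alpha-d}\in L^1+L^\infty$, so $I_\alpha|F|$ is finite almost everywhere. Wherever it is finite, dominated convergence shows that $K_\varepsilon*F\to\gamma(\alpha)I_\alpha F$ as $\varepsilon\to0$. A second use of the Fatou property completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
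Apply Lemma \ref{levels} with $M=|Du|(\R^d)$. By \eqref{cake} and Minkowski's inequality, the left-hand side is at most
\[
C\int_\R\int_{\R^d}\min\{P(\lambda)|h|,\,2|E_\lambda|\}^{1-\theta}\,|h|^{\alpha-d-1}\,dh\,d\lambda.
\]
Only those $\lambda$ with $|E_\lambda|>0$ contribute. For almost all of them $0<P(\lambda)<\infty$, by \eqref{iso} and the integrability of $P$. Split the inner integral at $|h|=|E_\lambda|/P(\lambda)$. Since $\theta<\alpha<1$, both parts converge, and their sum is $CP(\lambda)^{1-\alpha}|E_\lambda|^{\alpha(1-1/d)}$. H\"older's inequality in $\lambda$ now gives the bound
\[
C\left(\int_\R P(\lambda)\,d\lambda\right)^{1-\alpha}\left(\int_\R|E_\lambda|^{1-1/d}\,d\lambda\right)^{\alpha}
\le CM^{1-\alpha}\|u\|_{L^{d/(d-1),1}}^\alpha.\qedhere
\]
\end{proof}

\end{document}
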